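\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}^3}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LB}{\mathcal{L}^{\mathbb{R}^3}}
\newcommand{\LZ}{\mathcal{L}^{\mathbb{Z}^3}}
\newcommand{\LM}{\widetilde{\mathcal{L}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[An explicit gap between cluster dimensions]{On an explicit gap between cluster dimensions of loop soups in three dimensions}
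\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Ding proved that the one-arm exponent $\zeta$ of the Brownian loop soup of intensity $1/2$ on $\mathbb{R}^3$ exceeds $1/2$. Its clusters therefore have dimension less than $5/2$, which is the value for the metric graph of $\mathbb{Z}^3$. Their proof gives no numerical bound on the gap. We show that $\zeta>11/20$, so that every cluster has upper box-counting dimension less than $2.45$. The same bound holds for the decay of the one-arm probability of the random walk loop soup on $\mathbb{Z}^3$. The proof uses neither two-arm estimates nor pivotal loops. It rests on a self-improving inequality for the capacity of a loop cluster, and on a potential-theoretic estimate for arbitrary subsets of $\mathbb{Z}^3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of loop soup clusters in three dimensions. Three spaces are involved: the Euclidean space $\R^3$, the lattice $\Z^3$, and the metric graph $\tZ$, which is obtained by joining each pair of neighbors in $\Z^3$ by a segment of length one. Each space $\Omega$ carries a canonical Markov process, namely Brownian motion on $\R^3$ and on $\tZ$, and continuous-time simple random walk on $\Z^3$. Write $q_t^\Omega$ for its transition density and $\P^{\Omega}_{v,v,t}$ for the law of its bridge from $v$ to $v$ of duration $t$. The loop soup of intensity $\alpha$ is the Poisson point process with intensity measure
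\[
\alpha\int_\Omega \mathrm{d}v\int_0^\infty \frac{\mathrm{d}t}{t}\, q_t^\Omega(v,v)\,\P^{\Omega}_{v,v,t};
\]
see \cite{LW04,LTF07,Lupu16}. We always take $\alpha=\frac12$, and we denote the three soups by $\LB$, $\LZ$ and $\LM$. A \emph{chain} is a finite sequence of loops in which consecutive loops intersect. A \emph{cluster} is the union of all loops that can be joined to a given loop by a chain. We write $A\xleftrightarrow{\mathcal{L}}A'$ if some cluster of $\mathcal{L}$ meets both $A$ and $A'$. Let $B(N):=[-N,N]^3\cap\Z^3$, with inner vertex boundary $\partial B(N)$. Let $\Ball(r)$ and $\Sph(r)$ be the open Euclidean ball and the sphere of radius $r$ about the origin.

The best understood of the three models is $\LM$. Lupu \cite{Lupu16} showed that its clusters are the sign clusters of the Gaussian free field (GFF) on $\tZ$, that they are bounded, and that the trace of $\LM$ on the vertices is a copy of $\LZ$. The intensity $\frac12$ is critical on $\tZ$ \cite{CDL24}. After the work of Ding and Wirth \cite{DW20}, the order of the one-arm probability was found in \cite{DPR25,CD24}. More generally, \cite[Theorem 1.2]{CD24} gives
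\begin{equation}\label{eq:metric}
\P\big(B(n)\xleftrightarrow{\LM}\partial B(N)\big)\asymp (n/N)^{1/2},\qquad N\ge n\ge 1.
\end{equation}
The clusters of $\LM$ have a scaling limit \cite{CD26}, and the limiting clusters have dimension $\frac52$ \cite{CD26,DPR26}.

Werner \cite{Werner21} conjectured that this limit consists of the clusters of $\LB$. Cai and Ding disproved the conjecture in \cite[Theorem 1.2]{CD25gap}, a result that was later incorporated into \cite{CD26}. They showed that there is an exponent $\zeta\in(\frac12,1]$ with
\begin{equation}\label{eq:zeta}
\P\big(\Sph(\epsilon)\xleftrightarrow{\LB}\Sph(1)\big)=\epsilon^{\zeta+o(1)}\qquad\text{as }\epsilon\downarrow0,
\end{equation}
and that the clusters of $\LB$ have upper box-counting dimension at most $3-\zeta$. Jego and Lupu \cite{JL26} independently constructed the one-arm exponent at every intensity and proved that it is less than $1$. Gao \cite{Gao26} then sharpened \eqref{eq:zeta} to an up-to-constants estimate, proved that the closure of each cluster has Hausdorff dimension exactly $3-\zeta$, and showed that the exponent is strictly decreasing in the intensity as long as it is positive.

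The gap between the two dimensions is therefore equal to $\zeta-\frac12$. To our knowledge, positivity is the only lower bound known for it. The proof in \cite{CD25gap} finds a microscopic pivotal loop at each scale with probability bounded away from zero. This probability comes from the two-arm and separation estimates of \cite{CD25two,CD25sep}, and is not explicit. Our main result shows that the gap is larger than $\frac1{20}$.

\begin{theorem}\label{thm:main}
There is $p>\frac{11}{20}$ with the following two properties.
\begin{enumerate}
\item For all $\epsilon\in(0,1)$,
\begin{equation}\label{eq:main}
\P\big(\Sph(\epsilon)\xleftrightarrow{\LB}\Sph(1)\big)\lesssim \epsilon^{p}.
\end{equation}
In particular, $\zeta>0.55$.
\item Almost surely, every cluster of $\LB$ has upper box-counting dimension at most $3-p<2.45$.
\end{enumerate}
\end{theorem}

\begin{remark}
The only percolation estimate that we take from the literature is the upper bound in \eqref{eq:metric}. Thus we also obtain a new proof of $\zeta>\frac12$, independent of \cite{CD25two,CD25sep}.
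\end{remark}

Theorem \ref{thm:main} is derived from a moment bound on the lattice. Let $K_n\subset\Z^3$ be the union of $B(n)$ and all clusters of $\LZ$ that meet $B(n)$, and let $\capa(\cdot)$ denote capacity.

\begin{theorem}\label{thm:lattice}
There is $p_0>\frac{11}{20}$ such that
\begin{equation}\label{eq:moment}
\E\big[\capa(K_n)^{p_0}\big]\lesssim n^{p_0},\qquad n\ge1.
\end{equation}
Consequently, $\P\big(\mathbf{0}\xleftrightarrow{\LZ}\partial B(N)\big)\lesssim N^{-11/20}$ for all $N\ge1$.
\end{theorem}

\begin{remark}
The previous bound on this one-arm probability was $N^{-1/2-c}$ for an unspecified $c>0$ \cite[Remark 1.7]{CD25gap}. For comparison, the capacity of the metric graph cluster of a point has an infinite moment of order $\frac12$ \cite{DPR22}.
\end{remark}

We now describe the proof. The metric graph clusters of $B(n)$ can be revealed in two steps. First we reveal $K_n$. The remaining loops form a loop soup killed on $K_n$, and in the second step we add those of its clusters that are attached to $K_n$ along a boundary edge. We show that, whatever the shape of $K_n$, the second step adds a capacity whose tail is, in the sense of Laplace transforms, at least $q\,(\capa(K_n)/t)^{1/2}$ for an explicit $q>0$. By \eqref{eq:metric}, the two steps together produce a tail of order only $t^{-1/2}$. This forces $\capa(K_n)$ to have a lighter tail, by an amount that depends only on $q$.

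Several ingredients come from earlier work. The law of the capacity of a single metric graph cluster is due to Drewitz, Pr\'evost and Rodriguez \cite{DPR22}. The exploration martingale was introduced by Lupu and Werner \cite{LW18} and developed in \cite{DW20}. We use it to prove a three-point bound of the type found by Gladkov \cite{Gladkov24} for Bernoulli percolation, and we insert this bound into a weighted second moment argument as in Lyons \cite{Lyons92}. The final gain of integrability is modeled on Gehring's lemma \cite{Gehring73}. The plan of passing from $\Z^3$ to $\R^3$ by matching chains of loops is that of \cite{CD25gap}, and the zero--one law for small loops in Section \ref{sec:continuum} also appears in \cite{Gao26}.

We do not determine $\zeta$, and there is no reason to expect $\frac{11}{20}$ to be sharp. This number comes from the constant $5.09$ in Proposition \ref{prop:J}, which can be lowered a little at the price of longer computations. For a Euclidean ball, the continuum analogue of that constant equals $2$, and this value would give an exponent just below $0.63$. Going beyond that seems to require a replacement for the second moment method.

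\medskip
\textbf{Organization of this paper.} Section \ref{sec:pre} collects facts about capacities and the GFF. Section \ref{sec:gain} studies the capacity that metric graph clusters add to an obstacle. In Section \ref{sec:moment} we prove Theorem \ref{thm:lattice}, assuming a deterministic estimate that is established in Section \ref{sec:J}. Theorem \ref{thm:main} is proved in Section \ref{sec:continuum}.

\medskip
\textbf{Statements about constants.} We use $C$ and $c$ for positive constants whose values may change from line to line. They are absolute unless a dependence is indicated. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ when both $f\lesssim g$ and $g\lesssim f$ hold.

\section{Preliminaries}\label{sec:pre}

\textbf{Green's functions and capacities.} We use the Dirichlet form $\cE(f):=\int_{\tZ}|f'|^2$. A function on $\Z^3$ is extended linearly along the edges, so that its energy is the sum of $|f(x)-f(y)|^2$ over all unoriented edges $\{x,y\}$. An \emph{obstacle} is a compact, possibly empty, subset of $\tZ$ with finitely many components. For an obstacle $A$, let $G_A$ be the Green's function of $\cE$ with zero boundary condition on $A$. Let $h_A(v)$ be the probability that Brownian motion from $v$ never hits $A$, and let $\capa(A):=\cE(h_A)$.

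With this normalization, $G:=G_\emptyset$ is on $\Z^3$ one sixth of the Green's function of simple random walk, and
\begin{equation}\label{eq:green}
G(x,y)=\frac{1+o(1)}{4\pi|x-y|}\qquad\text{as }|x-y|\to\infty .
\end{equation}
Capacity is monotone and subadditive, and a box of radius $N$ has capacity $\asymp N$. For any probability measure $\nu$ on a finite set $K\subset\Z^3$,
\begin{equation}\label{eq:variational}
\capa(K)\ge\Big(\sum\nolimits_{x,y}\nu(x)G(x,y)\nu(y)\Big)^{-1}.
\end{equation}
We refer to \cite{LL10} for the potential theory of random walks.

\medskip
\textbf{Boundary excursions.} Let $K\subset\Z^3$ be finite. A \emph{boundary edge} is a pair $b=(x_b,z_b)$ of neighbors with $x_b\in K$ and $z_b\notin K$. For $x,y\in K$, we set
\begin{equation}\label{eq:eH}
e_K(x):=\sum_{b:\,x_b=x}h_K(z_b),\qquad H_K(x,y):=\sum_{b:\,x_b=x}\ \sum_{b':\,x_{b'}=y}G_K(z_b,z_{b'}).
\end{equation}
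Thus $e_K$ is the equilibrium measure. Its total mass is $\capa(K)$, and its potential $Ge_K$ equals $u_K:=1-h_K$. The symmetric kernel $H_K$ is the mass of the excursions from $x$ to $y$ outside $K$. Since $G_K(z,z_{b'})$ is the probability that the walk from $z$ first enters $K$ through $b'$,
\begin{equation}\label{eq:rowsum}
e_K(x)+\sum\nolimits_{y\in K}H_K(x,y)=|\{b:x_b=x\}|\le6 .
\end{equation}
Sums over $x,y\in K$ always run over ordered pairs.

\begin{lemma}\label{lem:trace}
For every square-summable $\Phi:\Z^3\to\mathbb{C}$,
\[
\frac12\sum_{x,y\in K}H_K(x,y)|\Phi(x)-\Phi(y)|^2+\sum_{x\in K}e_K(x)|\Phi(x)|^2\le\cE(\Phi).
\]
\end{lemma}

\begin{proof}
By the Dirichlet principle, the energy does not increase if we replace $\Phi$ off $K$ by its harmonic extension $\widehat\Phi(z)=\sum_{b'}G_K(z,z_{b'})\Phi(x_{b'})$. Summation by parts shows that the energy of the resulting function is the energy of $\Phi$ on the edges inside $K$, plus
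\[
\sum\nolimits_b\overline{\Phi(x_b)}\,\big(\Phi(x_b)-\widehat\Phi(z_b)\big).
\]
By \eqref{eq:rowsum} and the symmetry of $H_K$, this sum is the left-hand side of the claimed inequality.
\end{proof}

We also need the isocapacitary inequality on $\Z^3$, with its asymptotically sharp constant.

\begin{lemma}\label{lem:iso}
Let $\eta>0$, and write $\capa(K)=4\pi R$. If $R\ge C(\eta)$, then
\[
\big|\{x\in\Z^3:u_K(x)\ge t\}\big|\le(1+\eta)\,\tfrac{4\pi}{3}\,(R/t)^3,\qquad t\in(0,1].
\]
\end{lemma}

\begin{proof}
Let $S$ be the set on the left-hand side. By the symmetry of $G$,
\[
t\capa(S)\le\sum\nolimits_x e_S(x)u_K(x)=\sum\nolimits_x e_K(x)u_S(x)\le4\pi R.
\]
Let $\bar u$ be the trilinear interpolation of $u_S$ to $\R^3$. In a unit cube, each partial derivative of $\bar u$ is a convex combination of the increments along four parallel edges, with weights of integral $\frac14$. Every edge lies in four cubes, so Jensen's inequality gives $\int|\nabla\bar u|^2\le\capa(S)$.

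Fix $\delta\in(0,1)$. The compact set $\{\bar u\ge1-\delta\}$ has Newtonian capacity at most $(1-\delta)^{-2}4\pi R/t$, in the normalization where the unit ball has capacity $4\pi$. Balls minimize capacity among sets of a given volume \cite{PS51}. Hence the volume of this set is at most $\frac{4\pi}{3}(1-\delta)^{-6}(R/t)^3$. For $x\in S$, the set contains the cube $x+[0,1]^3$, unless $u_S$ changes by more than $\delta/3$ along some edge of that cube. There are at most $36\delta^{-2}\capa(S)$ such cubes. Therefore
\[
|S|\le\tfrac{4\pi}{3}(1-\delta)^{-6}(R/t)^3+C\delta^{-2}R/t .
\]
It remains to take $\delta$ small and then $R$ large.
\end{proof}

\textbf{Clusters outside an obstacle.} For an obstacle $A$, let $\LM_A$ consist of the loops of $\LM$ that avoid $A$. Its clusters are the sign clusters of a GFF with covariance $G_A$ \cite{Lupu16}. In particular, a given point outside $A$ almost surely belongs to a cluster. For a finite set $V\subset\tZ$, let $\cC_A(V)$ be the closure of the union of the clusters of $\LM_A$ that meet $V$. Then $A':=A\cup\cC_A(V)$ is again an obstacle. We use the following consequence of the strong Markov property of the GFF (see \cite{LW18}), and call it the \emph{restriction property}: given $A'$, the other clusters of $\LM_A$ are distributed as the clusters of a fresh loop soup outside $A'$. The capacity added to the obstacle is
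\begin{equation}\label{eq:D}
D_A(V):=\capa\big(A\cup\cC_A(V)\big)-\capa(A).
\end{equation}

\textbf{The GFF with a positive boundary value.} Fix an obstacle $A$, a finite set $V\subset\tZ\setminus A$ and $a>0$. Take $N$ so large that $A\cup V\subset(-N,N)^3$. We work on the union of the edges that meet $B(N-1)$. Let $h^N(v)$ be the probability of hitting $\partial B(N)$ before $A$, and let $G^N:=G_{A\cup\partial B(N)}$. Then $h^N\to h_A$ and $G^N\to G_A$ pointwise as $N\to\infty$. Let $\psi$ be the GFF with mean $ah^N$ and covariance $G^N$. Thus $\psi$ equals $0$ on $A$ and $a$ on $\partial B(N)$. We denote by $\cO$ the set of points joined to $\partial B(N)$ by a path on which $\psi>0$. Given $\cO$ and the values of $\psi$ on it, the field outside $\cO$ is a centered GFF.

\begin{lemma}\label{lem:laplace}
As $N\to\infty$,
\begin{equation}\label{eq:laplace}
\P(V\cap\cO\ne\emptyset)\longrightarrow\E\big[1-e^{-a^2D_A(V)/2}\big].
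\end{equation}
Moreover, set $s_A(v):=h_A(v)/\sqrt{G_A(v,v)}$ for $v\notin A$, and $s_A(v):=0$ for $v\in A$. Then
\begin{equation}\label{eq:onepoint}
\E\big[1-e^{-a^2D_A(\{v\})/2}\big]=a\sqrt{\tfrac2\pi}\int_0^{s_A(v)}e^{-a^2y^2/2}\,\mathrm{d}y .
\end{equation}
\end{lemma}

Formula \eqref{eq:onepoint} is the capacity law of \cite{DPR22}, written in the presence of an obstacle.

\begin{proof}
We use the isomorphism theorem with boundary excursions \cite[Section 2]{ALS20}. Take the loops that avoid $A\cup\partial B(N)$. Add an independent Poisson process of excursions from $\partial B(N)$ to itself that avoid $A$, with intensity $a^2/2$ times the excursion measure. The theorem states that $\cO$ is distributed, up to taking closures, as the union of the excursions and of the loop clusters that they meet.

The excursions from $\partial B(N)$ that hit a given set have total mass $\capa_N(\cdot)$, the effective conductance between that set and $\partial B(N)$. Let $\cC^N$ be the closure of the union of the loop clusters meeting $V$. Then
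\[
\P(V\cap\cO=\emptyset)=\E\Big[\exp\Big(-\tfrac{a^2}{2}\big(\capa_N(A\cup\cC^N)-\capa_N(A)\big)\Big)\Big].
\]
Since $\cC_A(V)$ is bounded, $\cC^N=\cC_A(V)$ for all large $N$. Also $\capa_N\to\capa$. This proves \eqref{eq:laplace}.

For $v\notin A$, the sign of $\psi_v$ is symmetric on the event $\{v\notin\cO\}$. Hence
\[
\P(v\in\cO)=\E[\operatorname{sign}(\psi_v)]=\P\big(|\psi_v-ah^N(v)|<ah^N(v)\big).
\]
Letting $N\to\infty$ gives \eqref{eq:onepoint}. For $v\in A$, both sides of \eqref{eq:onepoint} vanish.
\end{proof}

\textbf{Exploration martingales.} In the same setting, let $\cO_t$ be the closure of the set of points joined to $\partial B(N)$ by a path of length at most $t$ on which $\psi>0$. Let $M^v_t$ be the conditional expectation of $\psi_v$ given $\cO_t$ and the field on it. By the strong Markov property, $M_t^v$ is the value at $v$ of the harmonic extension of $\psi$ from $A\cup\cO_t$, and the conditional covariance of the field is $G_{A\cup\cO_t}$. As shown in \cite{LW18} and \cite[Section 2]{DW20}, $M^v$ is a continuous square-integrable martingale, and its brackets are given by the decrease of the conditional covariance. Consequently,
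\begin{gather}
M^v_t\ge0,\qquad M_0^v=ah^N(v),\qquad M^v_\infty=\psi_v\one_{v\in\cO},\label{eq:mart}\\
0\le\langle M^v,M^w\rangle_\infty\le G^N(v,w).\label{eq:bracket}
\end{gather}

\section{Capacity added by metric graph clusters}\label{sec:gain}

In this section we study the function
\[
F_A(V;a):=a^{-1}\,\E\big[1-e^{-a^2D_A(V)/2}\big],\qquad a>0.
\]
Its limit at $a=0$ plays the role of the coefficient of $t^{-1/2}$ in the tail of $D_A(V)$. The first lemma shows that this limit is approached from below, and at a controlled rate.

\begin{lemma}\label{lem:mono}
Let $A$ be an obstacle and let $V$ be a finite set.
\begin{enumerate}
\item As $a\downarrow0$, $F_A(V;a)$ increases to a finite limit $Q_A(V)$.
\item $Q_\emptyset(V)-F_\emptyset(V;a)\le2a\,Q_\emptyset(V)^2$ for all $a>0$.
\item $Q_\emptyset(B(n))\lesssim\sqrt n$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=\{v_1,\dots,v_m\}$ and reveal the clusters of these points one at a time. Set $A_j:=A\cup\cC_A(\{v_1,\dots,v_j\})$, $D_j:=\capa(A_j)-\capa(A)$ and $s_j:=s_{A_{j-1}}(v_j)$. We have
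\[
1-e^{-a^2D_m/2}=\sum\nolimits_j e^{-a^2D_{j-1}/2}\big(1-e^{-a^2(D_j-D_{j-1})/2}\big).
\]
The restriction property and \eqref{eq:onepoint} therefore give
\begin{equation}\label{eq:repr}
F_A(V;a)=\sqrt{\tfrac2\pi}\ \E\Big[\sum_{j=1}^m\int_0^{s_j}e^{-a^2(D_{j-1}+y^2)/2}\,\mathrm{d}y\Big].
\end{equation}
This expression is non-increasing in $a$, and its limit at $0$ is $Q_A(V)=\sqrt{2/\pi}\,\E[\sum_js_j]$. For $V'\subset V$ we have $D_A(V')\le\capa(\cC_A(V'))\le D_\emptyset(V)$, and so
\begin{equation}\label{eq:Qmono}
Q_A(V')\le Q_\emptyset(V).
\end{equation}
Applied to single points, this gives $s_j\le s_\emptyset(v_j)$. Hence $Q_A(V)$ is finite, which proves (1).

For (2), take $A=\emptyset$ and write $Q:=Q_\emptyset(V)$ and $q_j:=\sqrt{2/\pi}\,s_j$. By \eqref{eq:repr},
\begin{equation}\label{eq:twoterms}
Q-F_\emptyset(V;a)\le\E\Big[\sum\nolimits_jq_j\big(1-e^{-a^2D_{j-1}/2}\big)\Big]+\E\Big[\sum\nolimits_jq_j\big(1-e^{-a^2s_j^2/2}\big)\Big].
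\end{equation}
The first sum equals
\[
\sum\nolimits_i\big(e^{-a^2D_{i-1}/2}-e^{-a^2D_i/2}\big)\sum\nolimits_{j>i}q_j .
\]
Given $A_1,\dots,A_i$, the inner sum has mean $Q_{A_i}(\{v_{i+1},\dots,v_m\})$, which is at most $Q$ by \eqref{eq:Qmono}. Thus the first term in \eqref{eq:twoterms} is at most $aF_\emptyset(V;a)\,Q\le aQ^2$. For the second term, we use $1-e^{-x^2/2}\le x/\sqrt2\le\sqrt{2/\pi}\,x$ and \eqref{eq:Qmono} to get $1-e^{-a^2s_j^2/2}\le aq_j\le aQ$. So this term is also at most $aQ^2$.

Finally, a set of capacity larger than $t$ is not contained in a box of radius $ct$. Hence \eqref{eq:metric} gives $\P(D_\emptyset(B(n))>t)\lesssim\sqrt{n/t}$ for all $t>0$. Integrating against $\frac{a^2}2e^{-a^2t/2}\,\mathrm{d}t$ yields $F_\emptyset(B(n);a)\lesssim\sqrt n$, and (3) follows.
\end{proof}

The second lemma bounds $Q_A(V)$ from below by a deterministic quantity.

\begin{lemma}\label{lem:second}
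Suppose that $V\cap A=\emptyset$, and let $(\mu_v)_{v\in V}$ be non-negative weights. Then, with the convention $0/0=0$,
\[
Q_A(V)\ge\sqrt{\frac\pi8}\cdot\frac{\big(\sum_{v\in V}\mu_vh_A(v)\big)^2}{\sum_{v,w\in V}\mu_v\mu_w\sqrt{G_A(v,w)h_A(v)h_A(w)}}.
\]
\end{lemma}

\begin{proof}
We use the exploration martingales of Section \ref{sec:pre}, and abbreviate $h:=h^N$. We claim that for all $v,w\in V$,
\begin{equation}\label{eq:three}
\E[M^v_\infty M^w_\infty]\le a^2h(v)h(w)+a\sqrt{\tfrac8\pi}\,\sqrt{G^N(v,w)h(v)h(w)}.
\end{equation}
If $h(v)h(w)=0$, then one of the two martingales vanishes, so assume that $h(v)h(w)>0$. Let $\tau:=\langle M^v,M^w\rangle_\infty$ and $M^\pm:=M^v/h(v)\pm M^w/h(w)$. Then
\[
\langle M^+\rangle_\infty\ge\langle M^+\rangle_\infty-\langle M^-\rangle_\infty=\frac{4\tau}{h(v)h(w)}.
\]
The martingale $M^+$ is continuous and non-negative, and it starts from $2a$. By the Dubins--Schwarz theorem, $\langle M^+\rangle_\infty$ is at most the time at which a Brownian motion from $2a$ hits zero. This time exceeds $t$ with probability at most $2a\sqrt{2/(\pi t)}$. Therefore
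\[
\P(\tau>t)\le a\sqrt{\frac{2h(v)h(w)}{\pi t}},\qquad t>0.
\]
By \eqref{eq:bracket}, we can bound $\E[\tau]$ by integrating this over $0<t<G^N(v,w)$. Since $\E[M^v_\infty M^w_\infty]=a^2h(v)h(w)+\E[\tau]$, we obtain \eqref{eq:three}.

Now let $X:=\sum_v\mu_vM^v_\infty$. By \eqref{eq:mart}, $X$ vanishes unless $V$ meets $\cO$, and $\E[X]=a\sum_v\mu_vh(v)$. Let $\Sigma_1^2$ and $\Sigma_2$ be the numerator and the denominator in the statement; we may assume that $\Sigma_1>0$. We apply $\P(X>0)\ge\E[X]^2/\E[X^2]$, use \eqref{eq:three}, and let $N\to\infty$. By \eqref{eq:laplace}, this gives
\[
aF_A(V;a)\ge\frac{a^2\Sigma_1^2}{a^2\Sigma_1^2+a\sqrt{8/\pi}\,\Sigma_2}.
\]
Dividing by $a$ and letting $a\downarrow0$ completes the proof.
\end{proof}

\section{Capacity of random walk loop clusters}\label{sec:moment}

In this section we prove Theorem \ref{thm:lattice}. In view of Lemma \ref{lem:second}, the relevant functional of a finite set $K\subset\Z^3$ is
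\begin{equation}\label{eq:J}
J(K):=\sum_{x,y\in K}\sqrt{H_K(x,y)\,e_K(x)\,e_K(y)}.
\end{equation}
The following estimate holds without any assumption on the shape of $K$. We postpone its proof to Section \ref{sec:J}.

\begin{proposition}\label{prop:J}
There is $C>0$ such that $J(K)\le5.09\,\capa(K)^{3/2}$ for every finite $K\subset\Z^3$ with $\capa(K)\ge C$.
\end{proposition}

\subsection{Revealing the metric graph clusters in two steps}

We realize $\LZ$ as the trace of $\LM$ on $\Z^3$, and write $K:=K_n$ and $T:=\capa(K)$. The set $K$ is finite, and it is determined by the loops of $\LM$ that visit at least two vertices. A loop that visits $K$ visits no vertex outside $K$. Let $\mathcal{F}$ be the $\sigma$-field generated by $K$ and the loops of $\LM$ that visit $K$. For a deterministic set $K'$, the event $\{K=K'\}$ depends only on the loops that visit $K'$. Hence, given $\mathcal{F}$, the remaining loops form a loop soup outside $K$.

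On each boundary edge $b$ of $K$, the loops that visit $K$ cover an initial segment $[x_b,v_b]$, whose length $t_b$ almost surely lies in $(0,1)$. Let $V$ be the set of all the tips $v_b$, and define the $\mathcal{F}$-measurable random variable
\[
\mathbf{Q}:=Q_K(V).
\]

\begin{lemma}\label{lem:balance}
For all $n\ge1$ and $a>0$,
\[
a\,\E\big[\mathbf{Q}\,(1-e^{-a^2T/2})\big]\le\E\big[1-e^{-a^2T/2}\big]+C\min\{a\sqrt n,\,a^2n\}.
\]
\end{lemma}

\begin{proof}
Let $K^+$ be the union of the edges inside $K$ and the segments $[x_b,v_b]$. It contains every loop that visits $K$, and its boundary in $\tZ$ is $V$. So a cluster of $\LM_K$ that meets such a loop either meets $V$ or lies in $K^+$. It follows that
\[
K\cup\cC_K(V)\subset\cC_\emptyset(B(n))\subset K^+\cup\cC_K(V).
\]
Almost surely $V\subset\cC_K(V)$, and $V$ separates $K^+$ from infinity. Hence the three sets have the same capacity, that is, $D_\emptyset(B(n))=T+D_K(V)$. Conditioning on $\mathcal{F}$, we obtain
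\begin{equation}\label{eq:identity}
aF_\emptyset(B(n);a)=\E\big[1-e^{-a^2T/2}\big]+a\,\E\big[e^{-a^2T/2}F_K(V;a)\big].
\end{equation}

Write $Q_n:=Q_\emptyset(B(n))$. We drop the first term on the right-hand side of \eqref{eq:identity}, divide by $a$, and let $a\downarrow0$. By monotone convergence, $\E[\mathbf{Q}]\le Q_n$. Next, we insert $F_K(V;a)\le\mathbf{Q}$ into \eqref{eq:identity}. This gives
\[
aF_\emptyset(B(n);a)\le\E\big[1-e^{-a^2T/2}\big]+aQ_n-a\,\E\big[\mathbf{Q}\,(1-e^{-a^2T/2})\big].
\]
By Lemma \ref{lem:mono}, $a\big(Q_n-F_\emptyset(B(n);a)\big)\le\min\{aQ_n,2a^2Q_n^2\}$ and $Q_n\lesssim\sqrt n$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:q}
Let $q:=\frac1{5.1}\sqrt{\pi/8}$. For all sufficiently large $n$, almost surely
\[
\E[\mathbf{Q}\mid K]\ge q\sqrt T .
\]
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. For a boundary edge $b$, let $\xi_b$ be the indicator of the event that some loop whose only vertex is $x_b$ travels a distance at least $s$ along $b$. Loops with a single vertex are independent of $K$. Hence $\E[\xi_b\mid K]=\pi_s$ for a number $\pi_s$ that depends only on $s$. Almost surely there are such loops at each vertex, and they enter all six incident edges. Thus $\pi_s\to1$ as $s\downarrow0$.

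Harmonic functions are linear along edges, so
\[
h_K(v_b)=t_b\,h_K(z_b),\qquad G_K(v_b,v_{b'})=t_bt_{b'}\,G_K(z_b,z_{b'})+t_b(1-t_b)\one_{b=b'}.
\]
We apply Lemma \ref{lem:second} with $\mu_{v_b}:=\xi_b/t_b$. The numerator is $(\sum_b\xi_bh_K(z_b))^2$. Since $\sum_bh_K(z_b)=T$, Jensen's inequality shows that its conditional mean given $K$ is at least $\pi_s^2T^2$. Since $t_b\ge s$ when $\xi_b=1$, the denominator is at most
\[
\sum_{b,b'}\sqrt{G_K(z_b,z_{b'})h_K(z_b)h_K(z_{b'})}+s^{-1/2}\sum_bh_K(z_b)\le J(K)+s^{-1/2}\,T .
\]
Here we applied the Cauchy--Schwarz inequality to the terms with given $(x_b,x_{b'})$. As $T\ge\capa(B(n))\ge cn$, Proposition \ref{prop:J} applies for large $n$, and
\[
\E[\mathbf{Q}\mid K]\ge\sqrt{\frac\pi8}\cdot\frac{\pi_s^2\,\sqrt T}{5.09+(sT)^{-1/2}}.
\]
We conclude by taking $s$ small and then $n$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

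Since $K_n$ is increasing in $n$, we may assume that $n$ is large. We combine Lemmas \ref{lem:balance} and \ref{lem:q}, and substitute $\lambda=a^2/2$. For all $\lambda>0$, this gives
\begin{equation}\label{eq:selfimprove}
q\,\E\big[\sqrt{2\lambda T}\,(1-e^{-\lambda T})\big]\le\E\big[1-e^{-\lambda T}\big]+C\min\{\sqrt{\lambda n},\,\lambda n\}.
\end{equation}
Fix $p\in(\frac12,1)$, and define for $x\ge0$
\[
I_0(x):=\int_x^\infty\frac{1-e^{-y}}{y^{1+p}}\,\mathrm{d}y,\qquad I_1(x):=\int_x^\infty\sqrt{2y}\ \frac{1-e^{-y}}{y^{1+p}}\,\mathrm{d}y .
\]
Integrating \eqref{eq:selfimprove} against $\lambda^{-1-p}\,\mathrm{d}\lambda$ over $[\epsilon,\infty)$, we get
\begin{equation}\label{eq:integrated}
q\,\E\big[T^pI_1(\epsilon T)\big]\le\E\big[T^pI_0(\epsilon T)\big]+C(p)\,n^p .
\end{equation}
The expectation on the right-hand side is finite, since it is at most $\epsilon^{-p}/p$. The ratio $I_1(x)/I_0(x)$ is a weighted average of $\sqrt{2y}$ over $y\ge x$, so it is non-decreasing in $x$. Recall that $\int_0^\infty(1-e^{-y})y^{-1-r}\mathrm{d}y=\Gamma(1-r)/r$ for $r\in(0,1)$. Thus $qI_1\ge\theta(p)I_0$ on $[0,\infty)$, where
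\[
\theta(p):=\frac{q\,I_1(0)}{I_0(0)}=\frac{\sqrt\pi}{10.2}\cdot\frac{p}{p-\frac12}\cdot\frac{\Gamma(\frac32-p)}{\Gamma(1-p)} .
\]
If $\theta(p)>1$, then \eqref{eq:integrated} gives $\E[T^pI_0(\epsilon T)]\le C(p)n^p$. Letting $\epsilon\downarrow0$, we obtain $\E[T^p]\le C(p)n^p$.

We have $\Gamma(1.45)<0.8857$ and $\Gamma(1.95)>0.9798$ \cite[Table 6.1]{AS64}. Hence
\[
\frac{\Gamma(0.45)}{\Gamma(0.95)}=\frac{19}{9}\cdot\frac{\Gamma(1.45)}{\Gamma(1.95)}<1.909,\qquad\text{whereas}\qquad\frac{11\sqrt\pi}{10.2}>1.911 .
\]
Therefore $\theta(\frac{11}{20})>1$. By continuity, $\theta(p_0)>1$ for some $p_0\in(\frac{11}{20},1)$, which proves \eqref{eq:moment}.

If $\mathbf{0}\xleftrightarrow{\LZ}\partial B(N)$ with $N\ge2$, then $K_1$ contains a point of $\partial B(j)$ for each $1\le j\le N$. Applying \eqref{eq:variational} to the uniform measure on these $N$ points gives $\capa(K_1)\ge cN/\ln N$. By Markov's inequality, this has probability at most $C(\ln N/N)^{p_0}\lesssim N^{-11/20}$. \qed

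\section{A uniform bound for boundary excursions}\label{sec:J}

This section is devoted to Proposition \ref{prop:J}. We drop the subscript $K$, and write
\[
T:=\capa(K)=4\pi R,\qquad r:=|x-y|,\qquad W(x,y):=\sqrt{H(x,y)e(x)e(y)} .
\]
We split $J(K)=J_{\mathrm{near}}+J_{\mathrm{far}}$, where
\[
J_{\mathrm{near}}:=\sum_{x,y\in K}\exp\big(-\tfrac{5r}{2R}\big)W(x,y),\qquad J_{\mathrm{far}}:=\sum_{x,y\in K}\big[1-\exp\big(-\tfrac{5r}{2R}\big)\big]W(x,y).
\]
We will show that for all sufficiently large $T$,
\begin{align}
J_{\mathrm{near}}&\le\sqrt{5.95}\;T^{3/2}+CT,\label{eq:near}\\
J_{\mathrm{far}}&\le\sqrt7\;T^{3/2}+CT.\label{eq:far}
\end{align}
Since $\sqrt{5.95}+\sqrt7<5.086$, these two bounds imply the proposition.

In both cases we separate $H$ from $e$ by the Cauchy--Schwarz inequality, and we control $H$ by applying Lemma \ref{lem:trace} to a random plane wave with a suitable amplitude. For $L>0$, let $k_L$ be a rotation-invariant random vector in $\R^3$ whose norm has density $L^2t\exp(-Lt)$ on $(0,\infty)$. The average of $\cos(k\cdot x)$ over the sphere $|k|=t$ is $\sin(t|x|)/(t|x|)$. Hence
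\begin{equation}\label{eq:fourier}
\E\big[1-\cos(k_L\cdot x)\big]=\frac{|x|^2}{L^2+|x|^2},\qquad\E|k_L|=\frac2L,\qquad\E|k_L|^2=\frac6{L^2}.
\end{equation}
Pairs at bounded distance are handled by a crude estimate. By \eqref{eq:rowsum}, we have $W(x,y)\le\frac{\sqrt6}2(e(x)+e(y))$. So for any $f\ge0$,
\begin{equation}\label{eq:crude}
\sum_{x,y\in K}f(x-y)W(x,y)\le\sqrt6\;T\sum_{z\in\Z^3}f(z).
\end{equation}

\subsection{Proof of \eqref{eq:near}}

Let $\gamma(t):=\sqrt{4+t^2}\,\exp(-t)$. For a scale $\sigma>0$, we set $\gamma_\sigma(x):=\gamma(|x|/\sigma)$ and
\[
\rho(x):=\sum_{z\in K}e(z)\gamma_\sigma(x-z)^2,\qquad\Phi(x):=\sqrt{\rho(x)}\,\exp(\mathrm{i}\,k_{2\sigma}\cdot x).
\]
Thus $\rho(x)$ measures the equilibrium mass within distance of order $\sigma$ from $x$. By \eqref{eq:fourier},
\begin{equation}\label{eq:increment}
\begin{split}
\E|\Phi(x)-\Phi(y)|^2&=\big(\sqrt{\rho(x)}-\sqrt{\rho(y)}\big)^2+\frac{2r^2\sqrt{\rho(x)\rho(y)}}{4\sigma^2+r^2}\\
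&\ge\frac{r^2}{4\sigma^2+r^2}\big(\rho(x)+\rho(y)\big).
\end{split}
\end{equation}
We sum the first line over all edges of $\Z^3$. The triangle inequality in $L^2(e)$ gives $\cE(\sqrt\rho)\le T\cE(\gamma_\sigma)$. The sum of $\sqrt{\rho(x)\rho(y)}$ over all edges is at most $3\sum_x\rho(x)$. Therefore
\begin{equation}\label{eq:energy}
\E[\cE(\Phi)]\le TE_\sigma,\qquad\text{where }E_\sigma:=\cE(\gamma_\sigma)+\frac3{2\sigma^2}\sum_{x\in\Z^3}\gamma_\sigma(x)^2 .
\end{equation}
Lemma \ref{lem:trace}, \eqref{eq:increment} and \eqref{eq:energy} yield
\begin{equation}\label{eq:Hside}
\sum_{x,y\in K}H(x,y)\,\frac{r^2}{4\sigma^2+r^2}\big(\rho(x)+\rho(y)\big)\le2TE_\sigma .
\end{equation}
On the other hand, $\frac1{\rho(x)+\rho(y)}\le\frac1{4\rho(x)}+\frac1{4\rho(y)}$. By symmetry and the definition of $\rho$,
\begin{equation}\label{eq:eside}
\sum_{x,y\in K}\frac{e(x)e(y)\gamma_\sigma(x-y)^2}{\rho(x)+\rho(y)}\le\frac T2 .
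\end{equation}
Note that $\frac{r}{\sqrt{4\sigma^2+r^2}}\,\gamma(\frac r\sigma)=\frac r\sigma\exp(-\frac r\sigma)$. Hence \eqref{eq:Hside}, \eqref{eq:eside} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:onescale}
\sum_{x,y\in K}\tfrac r\sigma\exp\big(-\tfrac r\sigma\big)W(x,y)\le T\sqrt{E_\sigma}.
\end{equation}

The number $E_\sigma$ does not depend on $K$. By convergence of Riemann sums,
\[
\lim_{\sigma\to\infty}\frac{E_\sigma}\sigma=4\pi\int_0^\infty t^2\big(\gamma'(t)^2+\tfrac32\gamma(t)^2\big)\,\mathrm{d}t .
\]
We have $\gamma'(t)^2=\big(\frac{t^2}{4+t^2}-2t+4+t^2\big)\exp(-2t)$, and $\frac{t^2}{4+t^2}<\frac t4$ for $t\notin\{0,2\}$. So the limit is strictly less than
\[
4\pi\int_0^\infty t^2\big(10-\tfrac74t+\tfrac52t^2\big)\exp(-2t)\,\mathrm{d}t=4\pi\big(\tfrac52-\tfrac{21}{32}+\tfrac{15}8\big)=\tfrac{119}8\pi .
\]
Thus there is an absolute constant $\sigma_1$ such that $E_\sigma\le\frac{119}8\pi\sigma$ for $\sigma\ge\sigma_1$. Finally, for $2R/5\ge\sigma_1$,
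\[
\exp\big(-\tfrac{5r}{2R}\big)=\exp\big(-\tfrac r{\sigma_1}\big)+\int_{\sigma_1}^{2R/5}\tfrac r\sigma\exp\big(-\tfrac r\sigma\big)\,\frac{\mathrm{d}\sigma}\sigma .
\]
We apply \eqref{eq:crude} to the first term and \eqref{eq:onescale} to the integral. This gives
\[
J_{\mathrm{near}}\le CT+T\sqrt{\tfrac{119}8\pi}\cdot2\sqrt{\tfrac{2R}5}=CT+\sqrt{\tfrac{119}{20}}\;T^{3/2},
\]
which is \eqref{eq:near}. \qed

\subsection{Proof of \eqref{eq:far}}

At large distances we take the amplitude to be a function of the equilibrium potential $u$.

\begin{lemma}\label{lem:wave}
Let $\eta>0$ and $R\ge C(\eta)$. For every $k\in\R^3$, with $\kappa:=|k|R$,
\[
\sum_{x,y\in K}H(x,y)\big[1-\cos(k\cdot(x-y))\big]\le(1+\eta)\,T\big(\kappa+\tfrac13\kappa^2\big).
\]
\end{lemma}

\begin{proof}
Assume that $k\ne0$. Let $f(t):=t\exp(-\kappa(t^{-1}-1))$, which increases from $0$ to $1$ on $(0,1]$. The substitution $t=1/s$ shows that
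\begin{equation}\label{eq:fintegrals}
\int_0^1f'(t)^2\,\mathrm{d}t=1+\frac\kappa2,\qquad\int_0^1\frac{(f^2)'(t)}{t^3}\,\mathrm{d}t=1+\frac3{2\kappa}.
\end{equation}
Set $g(x):=f(u(x))$ for $x\in\Z^3$. By Lemma \ref{lem:iso} and \eqref{eq:fintegrals},
\begin{equation}\label{eq:gmass}
|k|^2\sum_xg(x)^2=|k|^2\int_0^1(f^2)'(t)\,|\{u\ge t\}|\,\mathrm{d}t\le(1+\eta)\,T\big(\tfrac13\kappa^2+\tfrac12\kappa\big).
\end{equation}
For an edge $\{x,y\}$ with $u(x)>u(y)$, the Cauchy--Schwarz inequality gives
\[
(g(x)-g(y))^2\le(u(x)-u(y))\int_{u(y)}^{u(x)}f'(t)^2\,\mathrm{d}t .
\]
For each $t\in(0,1]$, the sum of $u(x)-u(y)$ over the edges leaving $\{u\ge t\}$ equals the total charge $T$. Hence
\begin{equation}\label{eq:genergy}
\cE(g)\le T\int_0^1f'(t)^2\,\mathrm{d}t=T\big(1+\tfrac12\kappa\big).
\end{equation}
We now apply Lemma \ref{lem:trace} to $\Phi(x):=g(x)\exp(\mathrm{i}\,k\cdot x)$. An edge $\{x,y\}$ in the $j$-th coordinate direction contributes at most $(g(x)-g(y))^2+k_j^2g(x)g(y)$ to $\cE(\Phi)$. Since $g=1$ on $K$, we obtain
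\[
\sum_{x,y\in K}H(x,y)\big[1-\cos(k\cdot(x-y))\big]+T\le\cE(g)+|k|^2\sum_xg(x)^2 .
\]
Together with \eqref{eq:gmass} and \eqref{eq:genergy}, this proves the lemma.
\end{proof}

Next, we verify the elementary inequality
\begin{equation}\label{eq:elementary}
\big(1-\exp(-t)\big)^2\le\frac{t(t+5)}{t^2+13.2},\qquad t\ge0.
\end{equation}
We have $(6-2t)\exp(t)=\sum_{j\ge0}(6-2j)t^j/j!\le6+4t+t^2$, and so $1-\exp(-t)\le\frac{t(t+6)}{t^2+4t+6}$. It is therefore enough to check that the polynomial
\[
(t+5)(t^2+4t+6)^2-t(t+6)^2(t^2+13.2)=t^4+18.8\,t^3+29.6\,t^2-199.2\,t+180
\]
is positive on $[0,\infty)$. It is convex there, and its tangent line at $t=1.4$ is $5.2\,t+7.2848$. This proves \eqref{eq:elementary}.

Let $L:=1.45R$. We substitute $t=\frac{5r}{2R}$ in \eqref{eq:elementary}. Since $1.45^2<\frac4{25}\cdot13.2$, we get
\begin{equation}\label{eq:factor}
\big[1-\exp\big(-\tfrac{5r}{2R}\big)\big]^2\le\frac{r^2}{L^2+r^2}\cdot\Big(1+\frac{2R}r\Big),\qquad r>0.
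\end{equation}
The first factor is paired with $H$. Averaging Lemma \ref{lem:wave} over $k=k_L$ and using \eqref{eq:fourier}, we find
\begin{equation}\label{eq:farH}
\sum_{x,y\in K}H(x,y)\frac{r^2}{L^2+r^2}\le(1+\eta)\,T\Big(\frac2{1.45}+\frac2{1.45^2}\Big)\le2.331\,(1+\eta)\,T .
\end{equation}
The second factor is paired with $e$. By \eqref{eq:green}, there is $r_1=r_1(\eta)\ge 1$ such that $1/r\le4\pi(1+\eta)G(x,y)$ for $r\ge r_1$. Since $Ge=1$ on $K$,
\begin{equation}\label{eq:fare}
\sum_{x,y\in K:\,r\ge r_1}e(x)e(y)\Big(1+\frac{2R}r\Big)\le T^2+8\pi R(1+\eta)T\le3(1+\eta)\,T^2 .
\end{equation}
Fix $\eta$ such that $6.993\,(1+\eta)^2\le7$. By \eqref{eq:factor}, \eqref{eq:farH}, \eqref{eq:fare} and the Cauchy--Schwarz inequality, the pairs with $r\ge r_1$ contribute at most $\sqrt7\,T^{3/2}$ to $J_{\mathrm{far}}$. By \eqref{eq:crude}, the other pairs contribute at most $CT$. This proves \eqref{eq:far}, and hence Proposition \ref{prop:J}. \qed

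\section{One-arm probability and dimension in the continuum}\label{sec:continuum}

We now derive Theorem \ref{thm:main} from Theorem \ref{thm:lattice}. In Section \ref{sec:chains} we show that chains of Brownian loops are approximated by chains of random walk loops. In Section \ref{sec:arm} we show that a long crossing contains a long loop, which forces a large capacity on the lattice. Section \ref{sec:dim} treats the dimension.

\subsection{Approximation of chains}\label{sec:chains}

We give each non-trivial loop of $\LZ$ a uniformly chosen root. The result is a Poisson process that assigns weight $(2m)^{-1}6^{-m}$ to each rooted nearest-neighbor loop with $m$ steps. Let $\mathcal{L}_n$ be its image when space is divided by $n$ and the number of steps by $3n^2$. Fix $\delta_0\in(0,1)$. We call a rooted loop \emph{retained} if its root lies in $\Ball(1/\delta_0)$ and its duration lies in $(\delta_0,1/\delta_0)$.

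By the local limit theorem and the invariance principle for bridges, the retained loops of $\mathcal{L}_n$ converge in law to those of $\LB$; see \cite[Theorem 2.2]{SS18} for a quantitative version. We may therefore couple the soups so that the following holds almost surely. The soup $\LB$ has finitely many retained loops $\ell_1,\dots,\ell_k$. For large $n$, the soup $\mathcal{L}_n$ has exactly $k$ retained loops $\ell^n_1,\dots,\ell^n_k$. The duration of $\ell_i^n$ converges to that of $\ell_i$, and $\ell_i^n\to\ell_i$ uniformly after a linear time change.

The next statement is of the kind proved in \cite[Section 4.2]{CD25gap}. We give a short proof that applies optional stopping to one walk at a time, in the manner of Cairoli \cite{Cairoli70}.

\begin{lemma}\label{lem:transfer}
With probability tending to one as $n\to\infty$, the loops $\ell^n_i$ and $\ell^n_j$ share a vertex whenever $\ell_i$ and $\ell_j$ intersect.
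\end{lemma}

\begin{proof}
Fix $\beta\in(0,\delta_0)$ and $\delta>0$, and set $l:=\lfloor\beta n^2\rfloor$. Let $\eta=\eta(n,\beta,\delta)$ be the largest probability that two independent simple random walks of $l$ steps, started at distance at most $\delta n$, have disjoint ranges. Two walks in $\Z^3$ started in a common ball intersect with probability at least $c$ before they leave the concentric ball of twice the radius (see \cite[Chapter 3]{Lawler91}). We apply this at the dyadic scales between $\delta n$ and $\sqrt\delta\,n$. Leaving the last of these balls takes more than $l$ steps with probability at most $C\delta/\beta$. Hence
\begin{equation}\label{eq:eta}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\eta(n,\beta,\delta)=0 .
\end{equation}

Let $S$ and $S'$ be independent simple random walks with $m$ and $m'$ steps and arbitrary starting points. Let $\mathsf{N}$ be the event that their ranges are disjoint. Let $\mathsf{C}$ be the event that $|S_i-S'_j|\le\delta n$ for some $i\le m-l$ and $j\le m'-l$. We claim that
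\begin{equation}\label{eq:nearmiss}
\P(\mathsf{N}\cap\mathsf{C})\le2\sqrt\eta .
\end{equation}
Set $Y_j:=\P(\mathsf{N}\mid S,S'[0,j])$ and $Y:=\min_jY_j$. Optional stopping in $j$ gives $\P(\mathsf{N},\,Y\le\sqrt\eta)\le\sqrt\eta$. Next, set $Z_i:=\E[Y\mid S[0,i],S']$. Since $Y\le Y_j$ and the walks are independent,
\[
Z_i\le\P(\mathsf{N}\mid S[0,i],S'[0,j])\qquad\text{for all }i,j.
\]
Thus $\min_iZ_i\le\eta$ on $\mathsf{C}$. Optional stopping in $i$ gives $\E[Y\one_{\mathsf{C}}]\le\eta$, and so $\P(\mathsf{C},\,Y>\sqrt\eta)\le\sqrt\eta$. This proves \eqref{eq:nearmiss}.

Given their roots and durations, the retained lattice loops are independent bridges. By the local limit theorem, such a bridge with its last $l$ steps removed has density at most $C(\delta_0,\beta)$ with respect to simple random walk. The expected number of pairs of retained loops is at most $C(\delta_0)$. By \eqref{eq:nearmiss}, the following event therefore has probability at most $C(\delta_0,\beta)\sqrt\eta$: two retained lattice loops are disjoint, but come within distance $\delta n$ of each other before their last $2l$ steps.

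In view of \eqref{eq:eta} and the uniform convergence, this proves the assertion for those pairs $\ell_i,\ell_j$ that still intersect when the last $\beta$ units of time are removed from both. Every intersecting pair has this property for small $\beta$, because a loop ends where it starts. Letting $\beta\downarrow0$ completes the proof.
\end{proof}

A chain has finitely many loops, so all of them are retained when $\delta_0$ is small. Thus Lemma \ref{lem:transfer} and \eqref{eq:metric} show that for large $\Lambda$,
\begin{equation}\label{eq:apriori}
\P\big(\Sph(1)\xleftrightarrow{\LB}\Sph(\Lambda)\big)\le\liminf_{n\to\infty}\P\big(B(2n)\xleftrightarrow{\LZ}\partial B(\Lambda n/2)\big)\le C\Lambda^{-1/2}<1 .
\end{equation}
We fix such a $\Lambda$.

\subsection{Proof of \eqref{eq:main}}\label{sec:arm}

Choose $\varepsilon>0$ such that $p:=(1-2\varepsilon)p_0>\frac{11}{20}$. By scale invariance, it suffices to show that $\P(\Sph(1)\xleftrightarrow{\LB}\Sph(R))\lesssim R^{-p}$ for large $R$. We call a loop \emph{long} if its root lies in $\Ball(R^3)$ and its duration exceeds $R^{2-2\varepsilon}$. If $\Sph(1)$ is connected to $\Sph(R)$, then it is connected by a chain whose loops all meet $\Ball(R)$. Hence one of the following events occurs.
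\begin{itemize}
\item[$\mathsf{E}_1$:] A chain of loops joins $\Sph(1)$ to a long loop.
\item[$\mathsf{E}_2$:] Some loop meets both $\Sph(R)$ and $\Sph(R^3)$.
\item[$\mathsf{E}_3$:] Some loop rooted in $\Ball(R^3)$ has duration at most $R^{2-2\varepsilon}$ and diameter greater than $R^{1-\varepsilon/2}$.
\item[$\mathsf{E}_4$:] The loops of diameter at most $R^{1-\varepsilon/2}$ connect $\Sph(1)$ to $\Sph(R)$.
\end{itemize}
The loops that meet two concentric spheres whose radii have ratio $\lambda\ge2$ have total mass of order $\lambda^{-1}$; see \cite[Lemma 2.2]{CD25gap} or \cite{JL26}. So $\P(\mathsf{E}_2)\lesssim R^{-2}$. By the Gaussian tail of the diameter of a Brownian bridge,
\[
\P(\mathsf{E}_3)\lesssim R^9\int_0^{R^{2-2\varepsilon}}t^{-5/2}\exp\big(-cR^{2-\varepsilon}/t\big)\,\mathrm{d}t\lesssim R^{-2}.
\]

\textbf{The event $\mathsf{E}_4$.} Let $\chi(\delta)$ be the probability that the loops of diameter at most $\delta$ connect $\Sph(1)$ to $\Sph(\Lambda)$. These events decrease as $\delta\downarrow0$. Their intersection is a tail event for the independent families of loops with diameters in $(\frac1{j+1},\frac1j]$, $j\ge1$. By Kolmogorov's zero--one law and \eqref{eq:apriori}, $\chi(\delta)\to0$.

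Let $r_j:=(4\Lambda)^jR^{1-\varepsilon/4}$. There are at least $c\ln R$ indices $j\ge0$ with $\Lambda r_j\le R$. On $\mathsf{E}_4$, for each such $j$, the loops of diameter at most $R^{1-\varepsilon/2}$ connect $\Sph(r_j)$ to $\Sph(\Lambda r_j)$. This event depends only on those loops that meet the closed annulus between the two spheres, and none of them meets two of the annuli. By independence and scaling,
\[
\P(\mathsf{E}_4)\le\chi(R^{-\varepsilon/4})^{c\ln R}\lesssim R^{-2}.
\]

\textbf{The event $\mathsf{E}_1$.} We first show that the range of a random walk bridge with $2m$ steps satisfies
\begin{equation}\label{eq:thick}
\P\big(\capa(\text{range})\le s\sqrt m\big)\le C(k)\,s^k,\qquad s>0,\ k\in\mathbb{N}.
\end{equation}
The first $m$ steps have a bounded density with respect to simple random walk $S$. By \eqref{eq:variational} and Markov's inequality, it thus suffices to prove that
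\[
\Big\|m^{-2}\sum\nolimits_{0\le i,j<m}G(S_i,S_j)\Big\|_{L^k}\le C(k)\,m^{-1/2}.
\]
By the triangle inequality, the left-hand side is at most $2m^{-1}\|\sum_{j<m}G(S_0,S_j)\|_{L^k}$. For every $x$ we have $\E[G(x,S_j)]\lesssim(j+1)^{-1/2}$. Expanding the $k$-th power and using the Markov property, we get $\E[(\sum_{j<m}G(S_0,S_j))^k]\le k!\,(C\sqrt m)^k$. This proves \eqref{eq:thick}.

For large $n$, the expected number of long loops in $\mathcal{L}_n$ is at most $CR^9$. Before rescaling, each of them has more than $3n^2R^{2-2\varepsilon}$ steps. We apply \eqref{eq:thick} with $s=R^{-\varepsilon}$ and $k\ge11/\varepsilon$. It shows that all these loops have capacity at least $nR^{1-2\varepsilon}$, except with probability $CR^{-2}$. By Lemma \ref{lem:transfer} and Theorem \ref{thm:lattice},
\[
\P(\mathsf{E}_1)\le\limsup_{n\to\infty}\P\big(\capa(K_{2n})\ge nR^{1-2\varepsilon}\big)+CR^{-2}\lesssim R^{-(1-2\varepsilon)p_0}=R^{-p}.
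\]
Summing the four bounds proves \eqref{eq:main}. \qed

\subsection{The dimension bound}\label{sec:dim}

We conclude with the first moment argument of \cite[Section 4.3]{CD25gap}. By \eqref{eq:main} and scaling, all clusters of $\LB$ are bounded. Fix an integer $L\ge1$. Let $N_j$ be the number of dyadic cubes of side $2^{-j}$ that meet both $\Ball(L)$ and some cluster of diameter greater than $1/L$. For large $j$, the spheres of radii $2^{-j}$ and $1/(2L)$ about the center of such a cube are connected. Hence $\E[N_j]\le C(L)\,2^{(3-p)j}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $N_j\le j^22^{(3-p)j}$ for all large $j$. Since $L$ is arbitrary, every cluster has upper box-counting dimension at most $3-p$. The proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
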